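# Chow–Witt rings of classifying spaces of special reductive groups and orthogonal groups

Claude

*Autonomous unpublished manuscript*

**Abstract.** Brazelton and Wendt described the Chow–Witt ring of $BSL_n^c$ as a fibre product and gave an infinite list of generators. We give a finite presentation, with the least possible number of generators, for every split special reductive group. We then pass beyond special groups and determine the Witt-sheaf cohomology and the Chow–Witt rings of $BSO_{2m+1}$ and $BO_n$. All results include twists and hold over any field of characteristic $\ne2$.

## 1. Introduction

Throughout, $k$ is a field of characteristic $\neq2$ and $BG$ is the étale classifying space of $G$.

### 1.1 Known results

Let $SL_n^c=\{(g,t)\in GL_n\times\mathbb G_m:\det g=t^2\}$. The main theorem of Brazelton and Wendt [BW] describes the Chow–Witt ring of $BSL_n^c$ as a fibre product of $\mathbf I$-cohomology with part of the Chow ring. Their list of generators is infinite and not minimal, and they do not give a complete list of relations.

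Similar descriptions are known for $SL_n$ and $Sp_{2n}$ [HW] and for $GL_n$ [We]. Presentations are known for $\mathbb G_m$, $\mu_n$, and products of two such groups [We, DM, La]. All the connected groups in this list are special in the sense of Serre.

For orthogonal groups, Serre computed $H^0(BO_n,\mathbf W)$ [GMS]. Over $\mathbb R$ and after inverting 2, Mantovani, Matszangosz and Wendt [MMW] identify Witt-sheaf cohomology with the cohomology of the classifying spaces of the real forms. They also announce that the stratification method of [MV] can compute the Witt-sheaf cohomology of (special) orthogonal groups, with some extra 2-torsion, and they defer this computation. I know of no published formula or proof, and of no computation of the Chow–Witt ring of $BO_n$ for $n\ge2$ or of $BSO_n$ for $n\geq 3$.

### 1.2 Notation

Fix line bundles $L_1,\dots,L_r$ on $X$. For $X=BG$ with $G$ connected, take a basis of the character group. For $BO_n$, take the determinant. For $\epsilon\in\{0,1\}^r$ put $L^\epsilon=\bigotimes L_i^{\epsilon_i}$, and define rings
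$$\widetilde{CH}{}^\bullet(X)=\bigoplus_{i,\epsilon}\widetilde{CH}{}^i(X,L^\epsilon),\qquad \mathcal W(X)=\bigoplus_{i,\epsilon}H^i(X,\mathbf W(L^\epsilon)),$$
$$C(X)=CH^*(X)[u_1,\dots,u_r]/(u_i^2-1).$$
Squares in twists are cancelled canonically. The $u_i$ record the twist, and $u^L$ is the monomial corresponding to $L$ modulo squares.

The ring $C(X)/2$ has the square-zero derivation
$$d(u^La)=u^L\bigl(Sq^2a+c_1(L)a\bigr).$$
Let $E(X)=\ker d/\operatorname{im}d$ and $\mathcal Z(X)=\{c\in C(X):d\bar c=0\}$, where $\bar c$ is $c$ modulo 2. Section 2 recalls a natural ring map $\bar\rho:\mathcal W(X)\to E(X)$. Put
$$\Phi(X)=\{(w,c)\in\mathcal W(X)\times\mathcal Z(X):\bar\rho(w)=[\bar c]\}.$$
There is a natural ring map $\widetilde{CH}{}^\bullet(X)\to\Phi(X)$.

### 1.3 New results

**Theorem A.** *Let $G$ be a split connected reductive group whose derived group is a product of groups $G_\nu$, each of the form $SL_n$, $Sp_{2n}$ or $SO_{2n+1}$. Then there are ring isomorphisms*
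$$\widetilde{CH}{}^\bullet(BG)\cong\Phi(BG),\qquad \mathcal W(BG)\cong\bigotimes\nolimits_{W(k)}H^*(BG_\nu,\mathbf W).$$

Every term and map in $\Phi(BG)$ is computed below. If an orthogonal factor occurs, the Chow ring has 2-torsion, so the criterion used in [BW] does not apply.

The groups with no orthogonal factor are exactly the split special reductive groups [Me]. For such a group define three integers:

- $r$ is the rank of the character group.
- $N=r+\sum\lfloor (n-1)/2\rfloor$, summed over the factors $SL_n$.
- $s$ is the number of factors $SL_n$ with $n$ even, plus the sum of the ranks of the symplectic factors.

**Theorem B.** *For $G$ split special reductive, $\widetilde{CH}{}^\bullet(BG)$ is the commutative $GW(k)$-algebra with generators*
$$p_i\ (r<i\le N),\qquad z_1,\dots,z_s,\qquad h_J,\ b_J\ \ (\emptyset\ne J\subseteq\{1,\dots,N\})$$
*and the following relations. Put $p_i=1$ for $i\le r$, $p_J=\prod_{j\in J}p_j$, $h_\emptyset=\langle1,-1\rangle$, $b_\emptyset=0$, $y_j=b_{\{j\}}$, and*
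$$h(J,K)=p_{J\cap K}h_{J\triangle K},\qquad b(J,K)=p_{J\cap K}b_{J\triangle K}+\sum_{l\in J\cap K}y_l\,h(J\setminus l,K).$$
*The relations, for all subsets $J,K$ including the empty set, are*
$$\begin{aligned}
&\text{(R1)}&& I(k)h_J=I(k)b_J=0,\\
&\text{(R2)}&& h_Jh_K=2h(J,K),\\
&\text{(R3)}&& h_Jb_K=\sum_{l\in K}y_l\,h(J,K\setminus l),\\
&\text{(R4)}&& b_Jb_K=\sum_{j\in J}y_j\,b(J\setminus j,K)-\sum_{i,j\in J,\ i<j}y_iy_j\,h(J\setminus\{i,j\},K).
\end{aligned}$$
*Here $I(k)\subset GW(k)$ is the fundamental ideal. No generating set has fewer than these $2^{N+1}-2+N-r+s$ elements.*

For $SL_n^c$ we have $r=1$ and $N=\lceil n/2\rceil$. The minimal number of generators is therefore $2^{\lceil n/2\rceil+1}-2+\lfloor n/2\rfloor$.

Next let $V$ be the universal orthogonal bundle on $BO_n$, and put $U_n=H^*(BO_n,\mathbf W)$. Let $\lambda,\delta\in U_n^0$ be the Witt classes of $V$ and $\det V$. For $n=1$ we call this class $\ell$. For even $n$, let $e$ be the Euler class of $V$ and put $P=e^2\in U_n^{2n}$.

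**Theorem C.**

1. *$U_n$ is a free $W(k)$-module, concentrated in degrees divisible by 4. Under orthogonal sum, the graded duals form a polynomial ring*
$$\bigoplus_{n\ge 0}U_n^\vee=W(k)[\xi_0,\xi_1,\alpha_i,\gamma_i:i\ge1],$$
*with $\xi_0,\xi_1\in(U_1^0)^\vee$ and $\alpha_i,\gamma_i\in(U_2^{4i})^\vee$.*
2. *With $\deg\lambda_i=0$ and $\deg P_i=4$,*
$$H^*(BSO_{2m+1},\mathbf W)\cong\Gamma_m:=\bigl(W(k)[\lambda_1,P_1,\dots,\lambda_m,P_m]/(\lambda_i^2-4)\bigr)^{S_m}.$$
*Moreover $\mathcal W(BO_{2m+1})=U_{2m+1}\cong\Gamma_m[\delta]/(\delta^2-1)$.*
3. *$U_2=W(k)[\lambda,\delta,P]/(\delta^2-1,\ \delta\lambda-\lambda,\ \lambda^2-2-2\delta,\ \delta P-P)$. For $m\ge2$, restriction identifies $U_{2m}$ with the ring of $S_m$-invariant elements of $U_2^{\otimes m}$ whose image in $U_1^{\otimes4}\otimes U_2^{\otimes(m-2)}$ is $S_4$-invariant. For $m\geq 1$,*
$$\mathcal W(BO_{2m})=U_{2m}[e]/(e^2-P,\ \delta e-e).$$

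For $O_n$ the map to $\Phi$ is not injective, and the answer is as follows.

**Theorem D.**

1. *Let $G=SO_{2m+1}\times\mathbb G_m$, and let $t$ be the first Chern class of the standard character of $\mathbb G_m$. Then $\widetilde{CH}{}^\bullet(BO_{2m+1})$ is the quotient of $\Phi(BG)[\delta]$ by the relations*
$$\delta^2=1,\qquad(0,2t)=0,\qquad\delta\cdot(0,c)=(0,c-2ta)\quad(a,c\in C(BG),\ \bar c=d\bar a).$$
2. *For $m\geq 1$, restriction to $O_{2m-1}$ gives*
$$\widetilde{CH}{}^\bullet(BO_{2m})\cong\Phi(BO_{2m})\times_{\Phi(BO_{2m-1})}\widetilde{CH}{}^\bullet(BO_{2m-1}).$$

I do not treat $SO_{2m}$, general spin groups, or exceptional groups.

## 2. Preliminaries

A *stack* means a quotient of a smooth variety by a linear algebraic group. In each range of degrees its cohomology is that of a smooth approximating scheme [To1, DM]. We abbreviate $H^*(X,\mathbf W(L))$ to $H^*(X,L)$, and omit $L$ when it is trivial. Tensor products of these groups are over $W(k)$.

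We use homotopy invariance, Mayer–Vietoris sequences, Euler classes and Gysin sequences [Fa1]. Gysin sequences are linear over the cohomology of the ambient space and compatible with transversal pullback.

Some sources assume that $k$ is perfect. The formal properties extend by continuity, since smooth $k$-schemes are essentially smooth over the prime field. Computations of Witt-sheaf cohomology extend because a purely inseparable extension changes neither the Zariski topology nor the sheaf $\mathbf W$. Indeed, in odd characteristic Frobenius acts trivially on the Witt ring of a local ring.

We need two known computations.

**(F1)** Let $V$ have rank $2m+1$ on $X$, and let $M\subset V$ be the tautological line on $\mathbb P(V)$. Then $H^*(X)\cong H^*(\mathbb P(V))$. Moreover $H^*(\mathbb P(V),\det(V/M))$ is free of rank one over $H^*(X)$ on $e(V/M)$.

For trivial $V$ this is the computation of [Fa2], since $e(V/M)$ is the class of a rational point up to a unit. The general case follows by Mayer–Vietoris.

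**(F2)** [An, HW] The ring $H^*(BSL_n)$ is polynomial over $W(k)$ on the Pontryagin classes of degree $4j$, for $1\le j\le\lfloor(n-1)/2\rfloor$, and on $e$ if $n$ is even. Pontryagin classes are defined for all vector bundles and are untwisted. These generators lift to $\mathbf I$-cohomology classes whose reductions modulo 2 are $c_{2j}^2$ and $c_n$. Restriction to $SL_2^m$ identifies $H^*(BSp_{2m})$ with the symmetric polynomials in the $m$ Euler classes.

The following splitting is also known; compare [An, Le, Ha].

**Lemma 2.1.** *Let $M^\times$ be the complement of the zero section of a line bundle $M$ on $X$. Pullback and the tautological trivialization of $M$ give*
$$H^*(X,L)\oplus H^*(X,L\otimes M)\cong H^*(M^\times,L).$$

*Proof.* By Mayer–Vietoris we may assume that $M$ is trivial, with coordinate $\tau$. The map is then $(a,b)\mapsto a+\langle\tau\rangle b$. In the Gysin sequence of $X\times0\subset X\times\mathbb A^1$, the boundary of $\langle\tau\rangle b$ is $\pm b$. This proves the claim. ∎

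Apply the lemma to the tautological bundle $M$ on $X\times B\mathbb G_m$, for which $M^\times=X$. For $L$ on $X$, the first summand already surjects. Then apply it to $M^{-2}$, for which $(M^{-2})^\times=X\times BO_1$. We obtain
$$\begin{aligned}H^*(X\times B\mathbb G_m,L)&=H^*(X,L),&H^*(X\times B\mathbb G_m,L\otimes M)&=0,\\
H^*(X\times BO_1,L)&=H^*(X,L)\{1,\ell\},&H^*(X\times BO_1,L\otimes M)&=0.\end{aligned}\tag{2.1}$$

**Lemma 2.2** (compare [HMW]). *Suppose that some homogeneous classes in $H^*(Y)$, finitely many in each degree, form a $W(F)$-basis of $H^*(Y_F)$ for every field extension $F/k$. Then $H^*(X\times Y)=H^*(X)\otimes H^*(Y)$.*

*Proof.* Fix a range of degrees and pass to approximating schemes. Filter the Gersten complex of $X\times Y$ by the codimension of the image in $X$. The graded pieces are sums of shifted Gersten complexes of the fibres $Y_{k(x)}$.

Exterior product with cocycles representing the basis gives a filtered map from a sum of shifted Gersten complexes of $X$. By hypothesis it is a quasi-isomorphism on graded pieces in the chosen range. ∎

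Put $\mathcal I=\bigoplus_{i,\epsilon} H^i(X,\mathbf I^i(L^\epsilon))$, and omit $X$ from the notation. There are standard exact sequences [HW, §2]
$$\mathcal I\xrightarrow{\rho}C/2\xrightarrow{\beta}\mathcal I\to\mathcal W\to0,\qquad C\xrightarrow{\mathrm{hyp}}\widetilde{CH}{}^\bullet\to\mathcal I\to0,$$
and $\rho\beta=d$ [To2, AF]. The forgetful map $\varphi:\widetilde{CH}{}^\bullet\to C$ lifts $\rho$. It satisfies $\varphi\circ\mathrm{hyp}=2$ and $\mathrm{hyp}(a)x=\mathrm{hyp}(a\varphi(x))$. Since $d\rho=0$ and $\rho\beta=d$, the map $\rho$ induces the ring map $\bar\rho:\mathcal W\to E$.

The next statement is a variant of [HW, Proposition 2.11]. Yang [Ya] obtains the same fibre product for split Milnor–Witt motives.

**Proposition 2.3.** *If $\bar\rho$ is surjective, then $\widetilde{CH}{}^\bullet\to\Phi$ is surjective, with kernel $\{\mathrm{hyp}(c):2c=0\}$.*

*Proof.* Every $d$-cycle has the form $\rho j+da=\rho(j+\beta a)$. Hence $\ker d=\operatorname{im}\rho=\ker\beta$.

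Given $(w,c)\in\Phi$, lift $w$ to $j\in\mathcal I$. After adding an element of $\operatorname{im}\beta$ we have $\rho j=\bar c$. Lift $j$ to $x\in\widetilde{CH}{}^\bullet$ and write $c-\varphi(x)=2c'$. Then $x+\mathrm{hyp}(c')$ maps to $(w,c)$.

If $x$ maps to zero, its image in $\mathcal I$ is $\beta a$ with $da=0$, so this image vanishes. Thus $x=\mathrm{hyp}(c)$ with $2c=\varphi(x)=0$. The converse is clear. ∎

The same argument gives $\mathcal I=\mathcal W\times_E\ker d$. Thus $\Phi$ agrees with the fibre product in [BW].

## 3. Special groups

In this section $G$ is split special reductive. Let $G'$ be its derived group and $S=G/G'\cong\mathbb G_m^r$.

### 3.1 The Chow ring as a Koszul complex

The standard representation of each factor of $G'$ extends to $G$. To see this, extend its highest weight to a maximal torus of $G$ and take the corresponding irreducible representation. For a symplectic factor, $G$ preserves the line of $G'$-invariant bilinear forms, so it acts by similitudes. We get a homomorphism
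$$G\to G^+=\prod GL_n\times\prod GSp_{2m}\times S.$$

On $G$, each determinant and each multiplier is a character of $S$. These equations define a subgroup of $G^+$. It is isomorphic to $G$, since both groups are extensions of $S$ by $G'$. So $BG\to BG^+$ is a torsor under a split torus, and $CH^*(BG)$ is obtained from $CH^*(BG^+)$ by equating the corresponding first Chern classes.

Since $G^+$ is special, $CH^*(BG^+)$ is the ring of Weyl invariants [EG]. For $GSp_{2m}$, with multiplier $\mu$ and Chern roots $a_i,\mu-a_i$, this ring is $\mathbb Z[\mu,\zeta_1,\dots,\zeta_m]$. Here $\zeta_j$ is the $j$-th elementary symmetric polynomial $\sigma_j$ in the $a_i(\mu-a_i)$.

Therefore $CH^*(BG)$ is polynomial on the $c_1(L_i)$, the classes $c_2,\dots,c_n$ of the linear factors, and the $\zeta_j$. Computing with Chern roots gives
$$Sq^2c_j=c_1c_j+(j+1)c_{j+1},\qquad Sq^2\zeta_j=j\mu\zeta_j.$$

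Choose new variables in $C=C(BG)$:

- For $i\le r$, put $(x_i,y_i)=(u_i,\ u_ic_1(L_i))$.
- For $r<i\le N$, let $(x_i,y_i)$ run through the pairs $(u^{\det}c_{2j},\ u^{\det}c_{2j+1})$ of the linear factors, with $1\le j\le\lfloor(n-1)/2\rfloor$.
- Let $z_1,\dots,z_s$ be the classes $u^{\det}c_n$ for even $n$ and the classes $(u^\mu)^j\zeta_j$.

Then
$$C=\mathbb Z[x,y,z]/(x_i^2-1:i\le r),\qquad dx_i=y_i,\quad dy_i=dz_j=0.$$

Put $p_i=x_i^2$, and let $p$ stand for $(p_i)_{i>r}$. The ring $C$ is free over the polynomial ring $R=\mathbb Z[p,y,z]$ on the monomials $x_J=\prod_{j\in J}x_j$. The complex $(C/2,d)$ is the Koszul complex of the regular sequence $y_1,\dots,y_N$ in $R/2$. Hence
$$E(BG)=\mathbb F_2[p,z],\qquad\ker d=R/2+\operatorname{im}d.\tag{3.1}$$

### 3.2 Proof of Theorem A for special groups

The map $BG'\to BG$ is the product of the torsors $L_i^\times$. Applying Lemma 2.1 $r$ times gives a ring isomorphism
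$$\mathcal W(BG)\cong H^*(BG').\tag{3.2}$$
This step works for any split connected reductive group. By Lemma 2.2, the right side is the tensor product of the rings in (F2).

Their generators are homogeneous for the twist. Pontryagin classes are untwisted, and Euler classes have twist $\det$. For $GSp_{2m}$, restrict to the subgroup of $GL_2^m$ on which all determinants agree. This restriction is injective on $\mathcal W$ by (3.2) and (F2). It shows that the generator $\sigma_j(e_1,\dots,e_m)$ has twist $\mu^j$.

By (3.1), restriction $E(BG)\to E(BG')$ is an isomorphism. Using (F2), we may therefore name the generators so that
$$\mathcal W(BG)=W(k)[p,z],$$
and $\bar\rho$ is reduction of coefficients by the rank modulo 2. This map is surjective, and $C$ is torsion-free. Proposition 2.3 gives $\widetilde{CH}{}^\bullet(BG)\cong\Phi(BG)$. ∎

### 3.3 Proof of Theorem B

Let $\nabla=\sum y_i\,\partial/\partial x_i$, a derivation of the polynomial ring $\mathbb Z[x,y,z]$. Define elements of $\Phi(BG)$ by
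$$p_i=(p_i,x_i^2),\qquad z_j=(z_j,z_j),\qquad h_J=(0,2x_J),\qquad b_J=(0,\nabla x_J).$$

*The relations hold.* Since $x_Jx_K=p_{J\cap K}x_{J\triangle K}$, we have
$$h(J,K)=(0,2x_Jx_K),\qquad b(J,K)=(0,\nabla(x_Jx_K)).$$
Here $\nabla$ is applied before setting $x_i^2=1$ for $i\le r$. Relations (R1)–(R3) are now immediate. Relation (R4) follows from
$$\nabla x_J\,\nabla x_K=\sum_{j\in J}y_j\bigl(\nabla(x_{J\setminus j}x_K)-x_K\nabla x_{J\setminus j}\bigr),\qquad\sum_{j\in J}y_j\nabla x_{J\setminus j}=2\sum_{i<j}y_iy_jx_{J\setminus\{i,j\}}.$$

*The presentation is complete.* Let $\mathcal A$ be the presented algebra. Let $\mathcal T\subset\mathcal A$ be the ideal generated by all $h_J$ and $b_J$, including $h_\emptyset$. Then $\mathcal A/\mathcal T=W(k)[p,z]=\mathcal W(BG)$. The kernel of $\Phi(BG)\to\mathcal W(BG)$ is
$$\mathcal B=\{c\in C:\bar c\in\operatorname{im}d\}.$$
So it suffices to show that $\mathcal T\to\mathcal B$ is bijective.

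By (R1)–(R4), $\mathcal T$ is spanned over $R$ by the $h_J$ and $b_J$. Let $\mathcal T_0$ be the span of the $h_J$. It maps bijectively to $2C$, because the $2x_J$ form an $R$-basis of $2C$.

In $\mathcal T/\mathcal T_0$, relation (R3) with $J=\emptyset$ gives $2b_K=0$. Relation (R4) with $K=\emptyset$ gives $\sum_{j\in J}y_jb_{J\setminus j}=0$. Also $b_\emptyset=0$. By (3.1), the rule $x_J\mapsto b_J$ therefore defines a surjection
$$(C/2)/\ker d\longrightarrow\mathcal T/\mathcal T_0.$$
Its composite with $\mathcal T/\mathcal T_0\to\mathcal B/2C=\operatorname{im}d$ is the bijection induced by $d$. Hence $\mathcal T/\mathcal T_0\cong\mathcal B/2C$, and so $\mathcal T\cong\mathcal B$.

*The number of generators is minimal.* Call this number $g$. Consider the square-zero extension $\mathbb F_2\oplus\mathbb F_2^g$, on which $GW(k)$ acts through the rank. Send the generators to a basis of $\mathbb F_2^g$. Both sides of every relation go to zero, so this algebra is a quotient of $\mathcal A$. It needs $g$ generators. ∎

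For example, for $G=\mathbb G_m^2$ relation (R4) gives $b_{12}^2=y_1^2+y_2^2+y_1y_2h_{12}$, in agreement with [La].

## 4. Witt-sheaf cohomology of orthogonal groups

Write $Q_n=BO_n$ for the stack of nondegenerate symmetric bundles of rank $n$. Put $T_n^i=H^{i+n}(Q_n,\det V)$. By (2.1), the pullback of $a\in U_n$ along the orthogonal sum $Q_1\times Q_{n-1}\to Q_n$ has the form
$$1\otimes D_0a+\ell\otimes D_1a.$$
This defines maps $D_0,D_1:U_n\to U_{n-1}$. We identify $U_1\otimes U_{n-1}$ with $U_{n-1}^{\oplus2}$ using the basis $1,\ell$.

### 4.1 The stratification

We use a projective form of the stratification in [MV]. For $n\ge2$, let $\mathbb P_n=\mathbb P(V)\to Q_n$, with tautological line $M$. The isotropic lines form a smooth divisor $Y_n$, with normal bundle $M^{-2}$. Its complement is $Q_1\times Q_{n-1}$.

By Witt's theorem, $Y_n$ is the classifying stack of the stabilizer $\mathbb G_a^{n-2}\rtimes(\mathbb G_m\times O_{n-2})$ of an isotropic line. By homotopy invariance, it has the cohomology of $B\mathbb G_m\times Q_{n-2}$.

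**Lemma 4.1.**

1. *There is a long exact sequence*
$$\cdots\to H^i(\mathbb P_n)\to(U_{n-1}^i)^{\oplus2}\xrightarrow{\partial}U_{n-2}^i\to H^{i+1}(\mathbb P_n)\to\cdots$$
*with $\partial(a,a')=\pm(D_0a'-D_1a)$.*
2. *$H^*(\mathbb P_n,M)=0$.*
3. *Restriction gives $H^*(\mathbb P_n,\det(V/M))\cong U_1\otimes H^*(Q_{n-1},\det V)$.*

*Proof.* Use the Gysin sequence of $Y_n$ and (2.1). In (2), both strata contribute zero. In (3), the twist on $Y_n$ contains an odd power of $M$, so $Y_n$ contributes zero.

It remains to compute $\partial$. Let $\mathbb H$ be the plane with quadratic form $xy$. Define
$$\mathbb A^1\times Q_{n-2}\to\mathbb P_n,\qquad(\tau,V')\mapsto\bigl(\mathbb H\perp V',\ \text{the line spanned by }(1,\tau)\bigr).$$
The equation of $Y_n$ pulls back to $\tau$, so this map is transversal to $Y_n$. At $\tau=0$ it induces the isomorphism $H^*(Y_n)\cong U_{n-2}$.

For $\tau\ne0$, the map to $Q_1\times Q_{n-1}$ is $(\langle\tau\rangle,\ \langle-\tau\rangle\perp V')$. Thus $1\otimes a+\ell\otimes a'$ pulls back to
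$$(D_0a-D_1a')+\langle\tau\rangle(D_0a'-D_1a).$$
Taking the residue at $\tau=0$ gives the formula. ∎

Let $n\geq 2$ be even. Combining (F1) for $\mathbb P_{n+1}$ with Lemma 4.1(3) gives an isomorphism
$$U_{n+1}\xrightarrow{\ \sim\ }T_n^{\oplus2},\quad a\mapsto(eD_0a,\ eD_1a).\qquad\text{In particular, }T_n=eU_n.\tag{4.1}$$

### 4.2 Freeness and ranks

For $n\geq 2$ put $K_n=\{(a,a')\in U_{n-1}^{\oplus2}:D_0a'=D_1a\}$.

**Proposition 4.2.** *Each $U_n^i$ is finite free, vanishes unless $4\mid i$, and commutes with extension of the base field. The map $D_0$ is surjective. For $n\ge2$, the module $K_n$ is a direct summand of $U_{n-1}^{\oplus 2}$, and $(D_0,D_1):U_n\to K_n$ is surjective. Its kernel is zero for odd $n$. For even $n$ its kernel is $PU_n\cong T_n^{*-2n}$.*

*Proof.* We first prove this with "projective" in place of "free", by induction on $n$. The cases $n=0,1$ follow from (2.1).

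Let $n\ge2$. By induction, the map $\partial$ of Lemma 4.1 is a split surjection. So $H^*(\mathbb P_n)=K_n$ is a direct summand of $U_{n-1}^{\oplus2}$. It is degreewise finite projective, concentrated in degrees divisible by 4, and compatible with field extension.

The first projection $K_n\to U_{n-1}$ is surjective, because $D_0:U_{n-1}\to U_{n-2}$ is. So surjectivity of $U_n\to K_n$ will imply that of $D_0:U_n\to U_{n-1}$.

For odd $n$, (F1) gives $U_n=K_n$, and we are done.

Let $n$ be even. The complement of the zero section of $V$ is the torsor $M^\times$ over $\mathbb P_n$. Its cohomology is $K_n$, by Lemmas 2.1 and 4.1(2). So the Gysin sequence of the zero section reads
$$K_n^{i-1}\to T_n^{i-2n}\xrightarrow{\ e\ }U_n^i\to K_n^i\to T_n^{i+1-2n}.$$
We have $T_n^j=eU_n^j$ and $4\mid2n$. Induction on $i$ now shows that $U_n^i$ and $T_n^i$ vanish unless $4\mid i$. Hence the sequences
$$0\to T_n^{i-2n}\to U_n^i\to K_n^i\to0\tag{4.2}$$
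are exact. The image of the first map is $e^2U_n=PU_n$.

In particular, $D_0:U_n\to U_{n-1}$ is surjective. By (4.1), (F1) and Lemma 4.1 for $n+1$, we get split exact sequences
$$0\to(T_n^j)^{\oplus2}\to(U_n^j)^{\oplus2}\to U_{n-1}^j\to0.\tag{4.3}$$
Suppose $U_n^j$ is finite projective and compatible with field extension. Then so is $T_n^j$, by (4.3), and so is $U_n^{j+2n}$, by (4.2). A second induction on the degree completes the step.

Finally, finite projective modules over the Witt ring of a prime field are free. Indeed, $W(\mathbb F_p)$ is local, and $W(\mathbb Q)$ modulo a nil ideal is $\mathbb Z$. Freeness over $k$ follows by base change. ∎

Let $f_n=\sum_j\operatorname{rk}(U_n^{4j})q^j$. Put $g_m=f_{2m+1}/2$ and $g_{-1}=0$. By (4.1), $g_m$ is the rank series of $T_{2m}$. Sequences (4.3) and (4.2) give
$$f_{2m}=g_m+g_{m-1},\qquad f_{2m}=2f_{2m-1}-f_{2m-2}+q^mg_m.$$
Therefore $g_m-2g_{m-1}+g_{m-2}=q^mg_m$ for $m\geq 1$. The series $g(w)=\sum g_mw^m$ thus satisfies $(1-w)^2g(w)=g(qw)$, with $g_0=1$. It follows that
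$$g(w)=\prod_{i\ge0}(1-q^iw)^{-2},\qquad\sum_nf_nw^n=(1+w)^2g(w^2)=\frac1{(1-w)^2}\prod_{i\ge1}\frac1{(1-q^iw^2)^2}.\tag{4.4}$$

### 4.3 Proof of Theorem C

**The relation $\delta e=e$.** Let $n$ be even. By §3.2, $H^n(BGL_n,\det)=W(k)e$. So $e(V^\vee)=w\,e(V)$ for a universal constant $w\in W(k)$.

On $BSL_2^{n/2}$, the bundles $V$ and $V^\vee$ are isomorphic by a map of determinant 1, and $e(V)$ belongs to a $W(k)$-basis. Hence $w=1$. For an orthogonal bundle, the form $V\to V^\vee$ gives $e(V^\vee)=\delta e(V)$. Thus $\delta e=e$ and $\delta P=P$.

**Rank two.** The module $K_2$ consists of the symmetric tensors in $U_1\otimes U_1$. It has as a basis the images $1\otimes1$, $\ell\otimes1+1\otimes\ell$ and $\ell\otimes\ell$ of $1,\lambda,\delta$.

By Proposition 4.2 and $\delta P=P$, the elements $1,\lambda,\delta$ and $P^i,\lambda P^i$ for $i\ge1$ span $U_2$. By (4.4) they form a basis. The relations in degree zero can be read off in $U_1\otimes U_1$. This gives the stated presentation of $U_2$.

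**The polynomial ring.** Put $A_n=U_n^\vee$ and $A=\bigoplus A_n$. By Lemma 2.2 and Proposition 4.2, orthogonal sum makes $A$ a commutative ring.

Let $\xi_0,\xi_1$ be dual to $1,\ell$. For $i\ge1$, let $\alpha_i,\gamma_i$ be dual to $P^i,\lambda P^i$. The elements $\xi_0^2,\xi_0\xi_1,\xi_1^2$ are dual to $1,\lambda,\delta$. Set
$$\alpha_0=\xi_0^2+\xi_1^2,\qquad\gamma_0=\xi_0\xi_1.$$

The classes $\delta$ and $P$ are multiplicative for orthogonal sums. Transposing multiplication by them gives ring endomorphisms $\delta^t$ of $A$ and $P^t$ of $\bigoplus A_{2m}$. The first exchanges $\xi_0$ and $\xi_1$ and fixes every $\alpha_i$ and $\gamma_i$. The second satisfies
$$P^t\alpha_{i+1}=\alpha_i,\qquad P^t\gamma_{i+1}=\gamma_i\qquad(i\ge0).$$

We show that $W(k)[\xi_0,\xi_1,\alpha_i,\gamma_i:i\ge1]\to A$ is bijective, by induction first on $n$ and then on the degree. By (4.4), both sides have the same finite rank in each bidegree. So surjectivity suffices.

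By Proposition 4.2, $A_n=A_1A_{n-1}$ for odd $n$. For even $n$, the same proposition shows that every $f\in A_n$ with $P^tf=0$ lies in $A_1A_{n-1}$.

Now let $f\in A_{2m}$ be homogeneous, with $m\geq 1$. The element $P^tf$ has smaller degree, and it is $\delta^t$-invariant because $\delta P=P$. By induction it is a polynomial that is symmetric and even in $\xi_0,\xi_1$. The even symmetric polynomials are generated by $\gamma_0$ and $(\xi_0+\xi_1)^2=\alpha_0+2\gamma_0$. So
$$P^tf=F(\alpha_0,\gamma_0,\alpha_1,\gamma_1,\dots)$$
for a form $F$ of degree $m$. Then $P^t$ kills $f-F(\alpha_1,\gamma_1,\alpha_2,\gamma_2,\dots)$, so this difference lies in $A_1A_{2m-1}$. This proves part (1).

**Odd rank.** Put
$$\Lambda=U_2/(\delta-1)=W(k)[\lambda,P]/(\lambda^2-4).$$
Its graded dual has basis $\alpha_i,\gamma_i$ for $i\ge0$, and $\Gamma_m=(\Lambda^{\otimes m})^{S_m}$. Restriction to $Q_2^m\times Q_1$ induces a ring map
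$$\psi:U_{2m+1}\to\Gamma_m\otimes U_1,\qquad\psi(\delta)=1\otimes\ell.$$
Its dual is the multiplication map $\operatorname{Sym}^m(\Lambda^\vee)\otimes A_1\to A_{2m+1}$.

This map is surjective. Indeed, $\xi_0^3=\alpha_0\xi_0-\gamma_0\xi_1$ and $\xi_0^2\xi_1=\gamma_0\xi_0$, and the same holds with $\xi_0,\xi_1$ exchanged. So $\xi_0,\xi_1$ span the odd polynomials over $\mathbb Z[\alpha_0,\gamma_0]$. The ranks agree by (4.4), so $\psi$ is an isomorphism.

Realize $SO_{2m+1}$ using a split form of determinant 1. We have $O_{2m+1}=SO_{2m+1}\times O_1$. By (2.1), the twisted cohomology of $Q_{2m+1}$ vanishes, and
$$H^*(BSO_{2m+1})=U_{2m+1}/(\delta-1)\cong\Gamma_m.$$
This proves part (2).

**Even rank.** By part (1), the map $\operatorname{Sym}^m(A_2)\to A_{2m}$ is surjective. Its kernel consists of the multiples of $(\xi_0^2)\cdot(\xi_1^2)-(\xi_0\xi_1)\cdot(\xi_0\xi_1)$. Dually, $U_{2m}$ consists of the symmetric tensors in $U_2^{\otimes m}$ that annihilate these multiples. The $S_4$-invariance in the statement implies this condition. Conversely, it holds for every class restricted from $Q_{2m}$.

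Finally, $\delta$ permutes the basis of $U_{2m}$ dual to the monomials. So $U_{2m}/(\delta-1)$ is free, and its dual is the module $\operatorname{Sym}^m(\Lambda^\vee)$ of $\delta^t$-invariants. Its rank series is $g_m$. Multiplication by $e$ maps it onto the projective module $T_{2m}$, which has the same ranks. This map is therefore bijective, which proves part (3). ∎

## 5. Proof of Theorem A

### 5.1 Chow rings and the map $\bar\rho$

For a single orthogonal group, the next lemma is in [To1, MV].

**Lemma 5.1.** *Let $G_0$ be split special reductive, and let $G_1$ be a product of split groups $O_n$ and $SO_{2m+1}$. Then $CH^*(B(G_0\times G_1))$ is generated over $CH^*(BG_0)$ by the Chern classes of the orthogonal bundles. The only relations are $2c_{\rm odd}=0$, and $c_1=0$ for the factors $SO_{2m+1}$.*

*Proof.* First let $G_0=1$. The stack $BO_n$ is open in a vector bundle over $BGL_n$, and $SO_{2m+1}$ is a retract of $O_{2m+1}$. So the Chern classes generate. The relations hold by self-duality.

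Consider an element of the presented ring that maps to zero. The listed Chern classes are algebraically independent modulo 2 on the diagonal elementary abelian 2-subgroup for an orthogonal basis. So the element is divisible by 2, and hence is a polynomial in the even Chern classes. These are algebraically independent on a split maximal torus, so the element is zero.

For general $G_0$, let $T_0$ be a split maximal torus. Up to an affine bundle, $BT_0\to BG_0$ is a Zariski locally trivial flag bundle. By Leray–Hirsch [EG], there is a finite set of classes which is a basis of $CH^*(BT_0\times X)$ over $CH^*(BG_0\times X)$ for every $X$. So the Künneth formula for $BT_0$ implies the one for $BG_0$. ∎

Consequently, replacing $O_n$ by $GL_n$ and $SO_{2m+1}$ by $SL_{2m+1}$ does not change $(C/2,d)$. By §3.2 and naturality, **$\bar\rho$ is surjective for all groups in Lemma 5.1**. The 2-torsion of $C$ is the ideal generated by the odd Chern classes of the orthogonal bundles. This ideal injects into $C/2$.

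The map $\bar\rho$ is also explicit. Let $m=\lfloor n/2\rfloor$, and restrict from $Q_n$ to $Q_2^m\times Q_{n-2m}$. By (3.1), the ring $E$ of this product is polynomial on the classes $\bar\rho(e_i)$. Since $c_1^2=dc_1$, restriction sends $c_{2j}^2$ to $\bar\rho(\sigma_j(P_1,\dots,P_m))$. For even $n$ it sends $uc_n$ to $\bar\rho(e_1\cdots e_m)$. So it is injective on $E(Q_n)$.

In degree zero, $\bar\rho$ is the rank modulo 2. Hence $\bar\rho$ is computed on $U_n$ and on $\Gamma_m$ by the following rule:

> Reduce coefficients by the rank modulo 2, set $\lambda_i=0$ and $\delta_i=\ell=1$, and replace $\sigma_j(P_1,\dots,P_m)$ by $c_{2j}^2$.

In addition, $\bar\rho(e)=uc_n$.

### 5.2 The torsion

The next lemma replaces torsion-freeness of the Chow ring. It uses Section 3 for a product of groups.

**Lemma 5.2.** *Let $V$ be an orthogonal bundle of rank $n$ on $X$, and put $v_j=c_{2j+1}+c_1c_{2j}$. Suppose that $a\in C(X)$ is pulled back along a map $X\to B\widehat G$, with $\widehat G$ split special reductive. Then $\mathrm{hyp}(a\,v_j(V))=0$.*

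*Proof.* Choose $a'\in C(B\widehat G)$ lifting $d\bar a$. On $B(\widehat G\times GL_n)$ we have
$$d(\bar a\bar c_{2j})=\overline{a'c_{2j}+av_j}.$$
By §3.2, $f=(0,\ a'c_{2j}+av_j)$ is a Chow–Witt class. Its twists all come from $\widehat G$.

Let $\iota$ be the automorphism that dualizes the rank $n$ bundle. It multiplies $c_i$ by $(-1)^i$. Again by §3.2,
$$f-\iota^*f=(0,2av_j)=\mathrm{hyp}(av_j).$$

The form $V\cong V^\vee$ gives an isomorphism between the classifying map $X\to B(\widehat G\times GL_n)$ and its composite with $\iota$. This isomorphism is the identity on the $\widehat G$-torsor, and hence on the twists of $f$. So $f$ and $\iota^*f$ have the same pullback to $X$. ∎

### 5.3 End of the proof

Let $G$ be as in Theorem A. Each $SO_{2m+1}$ is adjoint, so it is a direct factor of $G$. Thus $G=G_0\times\prod SO_{2m_\nu+1}$ with $G_0$ special. The formula for $\mathcal W(BG)$ follows from (3.2), Lemma 2.2, (F2) and Theorem C.

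Put $\widehat G=G_0\times\prod SL_{2m_\nu+1}$. By Lemma 5.1, every element of $C(BG)$ comes from $B\widehat G$. The 2-torsion ideal of $C(BG)$ is generated by the classes $c_{2j+1}=v_j$ of the orthogonal factors. By Lemma 5.2, $\mathrm{hyp}$ kills this ideal. Proposition 2.3 now gives $\widetilde{CH}{}^\bullet(BG)\cong\Phi(BG)$. ∎

For example, for $PGL_2=SO_3$ we get
$$\widetilde{CH}{}^\bullet(BPGL_2)\cong W(k)[\lambda,P]/(\lambda^2-4)\times_{\mathbb F_2[c_2^2]}\mathcal Z.$$
Here $\mathcal Z\subset\mathbb Z[c_2,c_3]/(2c_3)$ is the subring generated by $2c_2$, $c_2^2$ and $c_3$. The maps to $\mathbb F_2[c_2^2]$ send $P$ to $c_2^2$ and send $\lambda,2c_2,c_3$ to zero.

## 6. Proof of Theorem D

### 6.1 Odd rank

Let $G=SO_{2m+1}\times\mathbb G_m$, with tautological line bundle $M$ and twisting variable $u$. Put $\mathcal R=\widetilde{CH}{}^\bullet(BG)=\Phi(BG)$.

Following the treatment of $B\mu_2$ in [DM], we view $BO_{2m+1}$ as $(M^{-2})^\times$ over $BG$. By Theorem A,
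$$e(M^{\pm2})=\pm(0,2t)=\pm\mathrm{hyp}(t).\tag{6.1}$$
Since $H^i(-,\mathbf K^{MW}_{i-1})=H^i(-,\mathbf W)$, the Gysin sequence reads
$$0\to\mathcal R/(0,2t)\mathcal R\to\widetilde{CH}{}^\bullet(BO_{2m+1})\xrightarrow{\partial}\mathcal W(BG).\tag{6.2}$$
Locally, $\delta$ is $\langle\tau\rangle$ for a fibre coordinate $\tau$. So $\partial(\delta\cdot(w,c))=\pm w$. Therefore $\partial$ is surjective, and $1,\delta$ span the middle term over $\mathcal R$. Clearly $\delta^2=1$.

Suppose $\bar c=d\bar a$. On $B(G\times\mathbb G_m)$, let $M'$ be the new line bundle, with first Chern class $t'$ and twisting variable $u'$. Theorem A provides the class
$$f=\bigl(0,\ uu'(c+(t'-t)a)\bigr),$$
because its second entry reduces to $d(uu'\bar a)$.

Setting $M'=M$ pulls $f$ back to $(0,c)\in\mathcal R$. Setting $M'=M^{-1}$ pulls it back to $(0,c-2ta)$. On $BO_{2m+1}$, the form $M\cong M^{-1}$ identifies these two substitutions. The twist of $f$ contains $M'$ exactly once, so this identification multiplies by $\delta$. Hence $\delta\cdot(0,c)=(0,c-2ta)$.

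Thus the presented ring surjects onto $\widetilde{CH}{}^\bullet(BO_{2m+1})$. Suppose that $x+\delta y$ maps to zero, with $x,y\in\mathcal R$. Applying $\partial$ shows that $y$ has the form $(0,c)$. The last relation then rewrites $x+\delta y$ as an element of $\mathcal R$. By (6.2), this element is a multiple of $(0,2t)$. This proves part (1).

### 6.2 Even rank

For $n\geq 1$, consider the following subgroups of $C(BO_n)=\mathbb Z[u,c_1,\dots,c_n]/(u^2-1,2c_{\rm odd})$:
$$\mathfrak t_n=(c_{\rm odd}),\qquad\mathfrak k_n=c_1\mathcal Z(BO_n)+(v_1,v_2,\dots)\subseteq\mathfrak t_n.$$
By §5.1 and Proposition 2.3, the map $\widetilde{CH}{}^\bullet(BO_n)\to\Phi(BO_n)$ is surjective, with kernel $\mathcal N_n=\mathrm{hyp}(\mathfrak t_n)$. So it suffices to show that restriction $\mathcal N_{2m}\to\mathcal N_{2m-1}$ is bijective.

*Step 1: $\mathrm{hyp}(\mathfrak k_n)=0$.* The bundle $(\det V)^2$ is trivial, so $\mathrm{hyp}(c_1)=0$ by (6.1). Every $z\in\mathcal Z(BO_n)$ has a Chow–Witt lift $\tilde z$, and $\mathrm{hyp}(c_1z)=\mathrm{hyp}(c_1)\tilde z=0$. Lemma 5.2, with $\widehat G=GL_n$, handles the ideal $(v_1,v_2,\dots)$.

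*Step 2: for odd $n$, $\mathcal N_n\cong\mathfrak t_n/\mathfrak k_n$.* Use the notation of §6.1. The map $C(BG)\to C(BO_n)$ is surjective and sends $t$ to $c_1$.

Let $a\in C(BG)$, and suppose that $\mathrm{hyp}(a)$ vanishes on $BO_n$. By (6.2), $2a=2tz$ for some $z\in\mathcal Z(BG)$. So $a-tz$ lies in the ideal generated by the odd Chern classes of the $SO_n$-bundle $V_0$. On $BO_n$ this bundle is $V\otimes\det V$.

Modulo 2 we have
$$c_{2j}(V_0)=\sum_i\binom{n-i}{2j-i}c_i\,c_1^{2j-i}.$$
The coefficients with $i$ odd are even, because $n$ is odd. Applying $d$ shows that $c_{2j+1}(V_0)\in(v_1,v_2,\dots)$ modulo 2. The same holds integrally, since $\mathfrak t_n$ injects into $C/2$. Hence the image of $a$ lies in $\mathfrak k_n$.

*Step 3: restriction $\mathfrak t_{2m}/\mathfrak k_{2m}\to\mathfrak t_{2m-1}/\mathfrak k_{2m-1}$ is bijective.* The subring generated by $u,c_1,\dots,c_{2m-1}$ maps isomorphically to $C(BO_{2m-1})$, and it is stable under $d$ modulo 2. So restriction is surjective on both $\mathfrak t$ and $\mathfrak k$.

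Its kernel on $\mathfrak t_{2m}$ is $c_{2m}\mathfrak t_{2m}$. This lies in $\mathfrak k_{2m}$, because $\mathfrak t_{2m}=(c_1,v_1,\dots,v_{m-1})$ and $c_1c_{2m}=v_m$.

By the three steps, the composite
$$\mathfrak t_{2m}/\mathfrak k_{2m}\twoheadrightarrow\mathcal N_{2m}\to\mathcal N_{2m-1}$$
is bijective. Hence so is the second map. This proves part (2), and shows that $\mathcal N_n\cong\mathfrak t_n/\mathfrak k_n$ for every $n$. ∎
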